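\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ul}{\underline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\KO}[1]{\ul{KO}_{\;#1}}
\newcommand{\KR}[1]{\ul{KR(1)}_{\;#1}}
\newcommand{\HKO}[1]{H_*(\KO{#1})}
\newcommand{\HKR}[1]{H_*(\KR{#1})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zq}{\Z/(2)}
\newcommand{\Ab}{\bar A}
\newcommand{\mmod}{/\!/}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title[The homology of the spaces for mod 2 $KO$-theory]
{A short computation of the homology of the Omega spectrum for mod 2 $KO$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wilson determined the mod 2 homology Hopf algebras of the eight spaces that
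represent mod 2 $KO$-theory. We give a simpler proof. Using homology for four
of the spaces and cohomology for the other four pairs off the eight cases, and
one Koszul complex computes all of them up to extension. No spectral sequence
has a nonzero differential. There are two nontrivial extensions. One is read
off from twice the identity of the Moore spectrum, and the other from the
Cartan formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the mod 2 Moore spectrum. Following \cite{W}, write $\KR{i}$ for
the spaces in the Omega spectrum of $KO\wedge M$. They depend only on $i$
mod 8, and they fit into fibration sequences
\begin{equation}\label{fib}
\KO{i}\xrightarrow{\ 2\ }\KO{i}\xrightarrow{\ \rho\ }\KR{i}
\xrightarrow{\ \delta\ }\KO{i+1}\xrightarrow{\ 2\ }\KO{i+1}.
\end{equation}

Homology and cohomology are always those of the base point component, with
$\Zq$ coefficients unless we say otherwise. Subscripts on elements are degrees.
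The letter $m$ ranges over the odd positive integers, and $k$ over all integers
that give a positive degree. We write $P(\ )$, $E(\ )$ and $TP_4(\ )$ for the
polynomial algebra, the exterior algebra, and the polynomial algebra modulo
fourth powers, on the whole family of generators shown. The coproduct is
$\psi$, the squaring map is $F$, and the Verschiebung $V$ is defined by
$\langle Vx,\alpha\rangle=\langle x,\alpha^2\rangle$.

We will prove the following.

\begin{thm}[Wilson {\cite[Theorem 1.2]{W}}]\label{main}
The Hopf algebras $\HKR{i}$ are given by this table, in which $V$ vanishes on
every generator for which no value is listed.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
i=0 & E(x_k)\otimes P(y_{4k+2}) & Vx_{2k}=x_k\\[3pt]
i=1 & P(x_{2k+1})\otimes P(y_{4k+2}) & Vy_{4k+2}=x_{2k+1}\\[3pt]
i=2 & P(x_{8k+2})\otimes P(y_{4k+3}) & \\[3pt]
i=3 & E(x_{8k+3})\otimes P(y_{8k+4}) & \\[3pt]
i=4 & E(x_{4k})\otimes E(y_{8k+5}) & Vx_{8k}=x_{4k}\\[3pt]
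i=5 & E(x_{4k+1})\otimes E(y_{2k}) & Vy_{4k}=y_{2k},\quad Vy_{8k+2}=x_{4k+1}\\[3pt]
i=6 & TP_4(x_k) & Vx_{2k}=x_k\\[3pt]
i=7 & E(x_{2k})\otimes P(y_{2k+1}) & Vx_{4k}=x_{2k}
\end{array}
\]
\end{thm}

\begin{remark}
The arXiv version of \cite{W} gives the range as $k>0$. The classes of positive
degree with $k=0$ are meant to be included, and they occur in the proof there.
Our proof finds the entire coproduct in each case, and not just $V$.
\end{remark}

The only earlier proof we know is Wilson's. It takes the eight spaces one at a
time, and five of the cases depend on others. For $i=1$ and $3$ it deduces
nonzero differentials from the size of the answer. For $i=2$ it uses the
homology of a space in the Omega spectrum for Morava $K$-theory. Its hardest
case, $i=6$, is settled by working backwards through the bar spectral sequence
from $i=7$.

Our starting point is taken from that proof. Wilson evaluates the map $2$ by
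the formula $2_*=FV$ and observes that the resulting spectral sequence
collapses, in homology for $i=0,1,2,4$ and in cohomology for $i=7$. We use
cohomology for all of $i=7,6,5,3$. The cases $i$ and $7-i$ then have the same
polynomial input and can be done by the same argument. The other change is
that the two nontrivial extensions are solved directly: for $i=1,6$ by the
classical relation $2=\rho\eta\delta$ on $M$ (see \cite{AT}), and for $i=2,5$
by the identity $\Sq^2(y^2)=(\Sq^1y)^2$. The four pairs are independent of one
another, and neither differentials nor Morava $K$-theory are needed.

Section \ref{known} lists the classical input. Section \ref{ss} has the one
spectral sequence computation, and each later section finishes a pair of
cases.

\section{Known results for $KO$}\label{known}

The homology of the spaces for $KO$ and $KU$ is in Cartan's seminar
\cite{Cartan}; see also \cite{CS}. This is the part we use.

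\begin{thm}\label{classical}
For $j=0,1,2,4$, both $\HKO{j}$ and $H^*(\KO{-j})$ are isomorphic to the Hopf
algebra $A_j$ below. The spaces shown are the base point components, and
$a_0=1$.
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}l@{\qquad}l}
j & \KO{j} & \KO{-j} & A_j & \\[4pt]
0 & BO & BO & P(a_k) & \psi a_k=\sum_r a_r\otimes a_{k-r}\\[2pt]
1 & U/O & SO & P(a_m) & a_m \text{ primitive}\\[2pt]
2 & Sp/U & SO/U & P(a_{2m}) & a_{2m} \text{ primitive}\\[2pt]
4 & BSp & BSp & P(a_{4k}) & \psi a_{4k}=\sum_r a_{4r}\otimes a_{4k-4r}
\end{array}
\]
Also, $H_*(SO)\cong A_0/(a_1^2,a_2^2,\dots)$ as a Hopf algebra, and $H_*(U)$ is
exterior on one generator in each odd degree.
\end{thm}

Write $[2]$ for the coproduct of a Hopf algebra followed by its product. This
is the map induced by $2$, in homology and in cohomology. On $A_1$ and $A_2$ it
kills all the generators. On $A_0$ and $A_4$ we have $Va_{2n}=a_n$ and
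$[2]a_{2n}=a_n^2$ for each generator $a_n$, and both maps kill the remaining
generators, which are the $a_m$ and the $a_{4m}$ respectively. So the Hopf
algebra cokernels of $[2]$ are
\[
\Ab_0=E(a_k),\qquad \Ab_1=A_1,\qquad \Ab_2=A_2,\qquad \Ab_4=E(a_{4k}).
\]
Since $\Ab_0\cong H_*(SO)$, its dual is polynomial on primitives of degrees
$m$. Multiplying degrees by 4, the dual of $\Ab_4$ is polynomial on primitives
of degrees $4m$. The nonzero primitives of $A_1$ and $A_2$ are the $2^r$-th
powers of the generators, with at most one in each degree.

We also need the well-known effect of $\eta$ on two of these spaces. Wood's
cofibration $\Sigma KO\xrightarrow{\eta}KO\to KU$ (see \cite{Mathew}) gives
principal fibrations with connected fibres
\[
Sp/U\xrightarrow{\ \eta\ }U/O\lra U,
\qquad\qquad
U\lra SO\xrightarrow{\ \eta\ }SO/U.
\]
In both, the Poincar\'e series of the total space, $\prod_m(1-t^m)^{-1}$, is the
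product of those of the other two spaces, $\prod_m(1+t^m)$ and
$\prod_m(1-t^{2m})^{-1}$. The Serre spectral sequences therefore collapse, so
the first $\eta$ is injective in homology and the second is injective in
cohomology. Primitives go to primitives, so either way the induced map is
\begin{equation}\label{eta}
\eta\colon A_2\lra A_1,\qquad \eta(a_{2m})=a_m^2 .
\end{equation}

Finally, twice the identity of $M$ is the composite
$M\xrightarrow{\delta}S^1\xrightarrow{\eta}S^0\xrightarrow{\rho}M$
\cite[Section 1]{AT}. Smashing with $KO$ gives
\begin{equation}\label{two}
2\simeq\rho\,\eta\,\delta\colon\ \KR{i}\lra\KR{i}.
\end{equation}

\section{Hopf algebras and spectral sequences}\label{ss}

All our Hopf algebras are connected, bicommutative and of finite type. We use
four standard facts about them.

\begin{enumerate}
\item[(H1)] Up to regrading, $F$ and $V$ are natural maps of Hopf algebras, and
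$[2]=FV=VF$. Primitives and classes of odd degree are killed by $V$.

\item[(H2)] If $A\subset B$ is a sub-Hopf algebra, then any lift of a basis of
$B\mmod A$ is a basis of $B$ over $A$ \cite[Theorem 4.4]{MM}. A sub-Hopf
algebra $A'$ that maps trivially to $B\mmod A$ lies in $A$, because $AA'$ and
$A$ have the same quotient and hence the same Poincar\'e series. In
particular, a primitive that maps to zero lies in $A$.

\item[(H3)] If $Vy=0$, then $y$ is a primitive plus a decomposable. Indeed,
this conclusion says that $y$ annihilates the decomposable primitives of the
dual, and those are squares \cite[Proposition 4.21]{MM}.

\item[(H4)] The dual of the polynomial algebra on a primitive of degree $n$ is
the divided power algebra $\Gamma[x_n]$. It is exterior on classes
$x_n,x_{2n},x_{4n},\dots$, and $V$ takes each of these to the one before and
kills $x_n$.
\end{enumerate}

The spectral sequences are those of Moore \cite{Moore} and Eilenberg--Moore
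\cite{EM}; see also \cite{Smith}.

\begin{prop}\label{sss}
Let $X\to Y\to Z$ be a fibration of connected infinite loop spaces of finite
type, with infinite loop maps. There are natural spectral sequences of algebras
\[
\Tor^{H_*(X)}(H_*(Y),\Zq)\Rightarrow H_*(Z),
\qquad
\Tor_{H^*(Z)}(H^*(Y),\Zq)\Rightarrow H^*(X),
\]
the second provided $Z$ is simply connected. In both, $d_r$ ($r\ge2$) lowers
homological degree by $r$, and the edge map on $\Tor_0$ is the map induced by
the fibration. If $Y$ is contractible, the class $sa\in\Tor_1$ of an
indecomposable $a$ represents the suspension $\sigma a$, which is primitive.
\end{prop}

Fix $j\in\{0,1,2,4\}$ and a sign. Let
$A_j\xrightarrow{f}B\xrightarrow{g}D$ stand for
\[
\begin{array}{c@{\qquad}c}
(+) & \HKO{j}\xrightarrow{\ \rho_*\ }\HKR{j}\xrightarrow{\ \delta_*\ }\HKO{j+1},\\[6pt]
(-) & H^*(\KO{8-j})\xrightarrow{\ \delta^*\ }H^*(\KR{7-j})
      \xrightarrow{\ \rho^*\ }H^*(\KO{7-j}).
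\end{array}
\]
The eight choices account for the eight spaces. From now on $\pm$ means the
chosen sign. By \eqref{fib}, the composites $f[2]$ and $gf$ are trivial.

\begin{prop}\label{ext}
The map $f$ embeds $\Ab_j$ in $B$, and $g$ embeds $C=B\mmod\Ab_j$ in $D$. There
are primitive generators with
\[
C=P(c_{2m})\quad (j=0,1),\qquad\qquad C=E(c_{jm\pm1})\quad (j=2,4).
\]
For $j=1,2$ we have $C=D$.
\end{prop}

\begin{proof}
We first pass to connected spaces. Let $X$ and $R$ be the base point components
whose (co)homologies are $A_j$ and $B$.

For the sign $+$, the group $\pi_0\KO{j}$ is $\Z$ or $0$, so \eqref{fib}
restricts to a fibration $X\xrightarrow{2}X\to R$. It maps to the path
fibration $X\to *\to BX$. The base point component of $\KO{j+1}$ is an
$H$-space with fundamental group $\Z$ or $0$ and universal cover $BX$, so it is
$S^1\times BX$ or $BX$. Thus $H_*(BX)\subset D$, with equality for $j=1,2$, and
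$R\to BX$ induces $g$.

For the sign $-$, the group $\pi_1X$ is $\Zq$ or $0$, so $2$ lifts to the
universal cover, giving a fibration $R\to X\to\widetilde X$. The path fibration
$\Omega\widetilde X\to *\to\widetilde X$ maps to it, and
$\Omega\widetilde X\to R$ induces $g\colon B\to H^*(\Omega\widetilde X)=D$. For
$j=2,4$ we have $\widetilde X=X$. For $j=0,1$ the Gysin sequence gives
$H^*(\widetilde X)=A_j/(a_1)$, and the only effect of this is that $sa_1$ is to
be omitted below.

Now apply Proposition \ref{sss}. For either sign, the spectral sequence for $B$
starts from the homology of the Koszul complex
\[
A_j\otimes E(sa_n),\qquad d(sa_n)=[2]a_n,
\]
where $a_n$ runs through the generators of $A_j$ and $sa_n$ has total degree
$n\pm1$. The nonzero elements $[2]a_n$ are squares of distinct polynomial
generators, so they form a regular sequence. The homology is therefore
\[
\Ab_j\otimes E(sa_n : n\in N),\qquad N=\{n : [2]a_n=0\}.
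\]
The spectral sequence for the path fibration starts from the exterior algebra
on all the $sa_n$, and the comparison map sends $sa_n$ to $sa_n$ for $n\in N$.
Both algebras are generated in homological degrees 0 and 1, so both spectral
sequences collapse.

Hence $f$ embeds $\Ab_j$, and by (H2) the Poincar\'e series of $C$ is
$\prod_{n\in N}(1+t^{n\pm1})$. The map $g$ factors through $C$. By the
comparison, its image contains the primitives $\sigma a_n$ for $n\in N$, and
the square-free monomials in these are linearly independent. Counting
dimensions, $C$ embeds in $D$ with these monomials as a basis. So $C$ is an
exterior coalgebra, and these $\sigma a_n$ span its primitives. For $j=1,2$ all
the generators occur, so $C=D$.

For $j=2,4$ the primitives of $C$ lie in the odd degrees $jm\pm1$. Their
squares are primitive of even degree, and so are zero. For $j=0,1$ there is one
$\sigma a_n$ in each positive even degree, and it must be the unique nonzero
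primitive of $D=A_{j+1}$ in that degree. These generate $P(a_m^2)\subset A_1$
when $j=0$ and $P(a_{2m})=A_2$ when $j=1$.
\end{proof}

Since $C$ has at most one nonzero primitive in each degree, (H3) shows that
\begin{equation}\label{lift}
\text{a generator $c_n$ that has a lift killed by $V$ has a primitive lift.}
\end{equation}
In particular, every generator of odd degree has a primitive lift.

\begin{remark}
After dualizing the cases with sign $-$, Proposition \ref{ext} also shows that
$\HKO{i}\to\HKR{i}\to\HKO{i+1}$ is always exact in the middle, and is short
exact for $i=1,2,5,6$. These are the first two assertions of
\cite[Theorem 1.4]{W}.
\end{remark}

\section{$\HKR{0}$ and $\HKR{7}$}

Take $j=0$. Since $V$ is trivial on $C=P(c_{2m})$, (H2) gives
$VB\subset\Ab_0$. But $\Ab_0=V\Ab_0$, so any lift of $c_{2m}$ can be corrected
by an element of $\Ab_0$ to a lift killed by $V$. By \eqref{lift} there is a
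primitive lift $y_{2m}$, and (H2) gives an isomorphism of Hopf algebras
\[
B\cong\Ab_0\otimes P(y_{2m}).
\]
With the sign $+$ this is the case $i=0$. With the sign $-$ we dualize and get
$\HKR{7}\cong P(y_m)\otimes\Gamma[x_{2m}]$ with $y_m$ primitive. By (H4) this
is the case $i=7$.

\section{$\HKR{1}$ and $\HKR{6}$}

Take $j=1$, so that $A_1\subset B$ and $C=A_2$. Choose any lifts $y_{2m}$ of
the generators of $A_2$. By (H2), $B=P(a_m,y_{2m})$ as an algebra. For both
signs, \eqref{two} says that
\begin{equation}\label{factor}
[2]=f\,\eta\,g\colon B\lra B.
\end{equation}
With \eqref{eta} this gives $(Vy_{2m})^2=[2]y_{2m}=a_m^2$. As $B$ is
polynomial,
\[
Vy_{2m}=a_m .
\]
With the sign $+$ this is the case $i=1$.

For $i=6$ we must describe the dual $B^*$. A primitive of $B$ is killed by
$[2]$, hence by $g$, since $f\eta$ is injective. It then lies in $A_1$ by (H2).
So $B$ has exactly one nonzero primitive in each degree $k=2^rm$, namely
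$a_m^{2^r}$. Let $x_k\in B^*$ be dual to this element in the monomial basis of
$B$. The $x_k$ generate $B^*$, because indecomposables are dual to primitives.
Squaring takes distinct monomials to distinct monomials, so $Vx_{2k}=x_k$.
Since $gf$ is trivial, \eqref{factor} shows that $[2]^2$ is trivial on $B$, and
so on $B^*$. Therefore
\[
x_k^4=F^2V^2x_{4k}=[2]^2x_{4k}=0 .
\]
We obtain a surjection $TP_4(x_k)\to B^*$. It is an isomorphism because the
Poincar\'e series agree:
\[
\prod_k\frac{1-t^{4k}}{1-t^k}=\prod_m\frac1{(1-t^m)(1-t^{2m})}.
\]
This is the case $i=6$.

\begin{remark}
To get the entire coproduct, adjoin to $B$ a polynomial generator $w$ with
$\psi w=w\otimes1+a_m\otimes a_m+1\otimes w$. Then $V(y_{2m}+w)=0$, so by (H3)
$y_{2m}+w+e$ is primitive for some decomposable $e$, which lies in $B$ for
degree reasons. After adding $e$ to $y_{2m}$ we have
\[
\psi y_{2m}=y_{2m}\otimes1+a_m\otimes a_m+1\otimes y_{2m}.
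\]
This is the addition law for Witt vectors of length two, and the existence of
such generators is a small case of Schoeller's theory \cite{Sch}. It holds for
both signs, so $\HKR{6}$ is the Hopf algebra dual to $\HKR{1}$.
\end{remark}

\section{$\HKR{2}$ and $\HKR{5}$}

Take $j=2$. By \eqref{lift} and (H2), $B$ is free over $A_2=P(a_{2m})$ on the
square-free monomials in primitives $y_{2m\pm1}$. Since $C$ has no primitives
of even degree, (H2) shows that $a_{2m}$ is the only nonzero primitive of $B$
in degree $2m$. Write $\Sq^r$ for the Steenrod squares, or for their duals when
we are in homology. We claim that
\begin{equation}\label{bock}
\Sq^1y_{2m\pm1}=a_{2m}.
\end{equation}

We first show that $a_{2m}$ is in the image of $\Sq^1$ on $B$. Let $X$ be
$Sp/U$ or $SO/U$, according to the sign. As $A_2$ lies in even degrees, the
(co)homology of $X$ with $\Z_{(2)}$ coefficients is a torsion-free Hopf algebra
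$L$ with $L/2=A_2$. Since $\pi_{2m}X=\Z$, there is a nonzero primitive of
degree $2m$ in $L\otimes\mathbb Q$. Rescale it to an element $u\in L$ that is
not divisible by 2. Its reduction is a nonzero primitive, so it is $a_{2m}$.
With $\Z_{(2)}$ coefficients, \eqref{fib} gives $2f(u)=f([2]u)=0$. Thus $f(u)$
is the Bockstein of a mod 2 class, and its reduction $a_{2m}$ is in the image
of $\Sq^1$.

Now $\Sq^1$ is a derivation that vanishes on $A_2$, so its image lies in the
ideal generated by the classes $\Sq^1y_{2m'\pm1}$, $m'$ odd. Each of these is
primitive, and so equals $0$ or $a_{2m'}$. Since $B$ is free over $A_2$, the
ideal generated by the $a_{2m'}$ with $m'\ne m$ does not contain $a_{2m}$. This
proves \eqref{bock}.

The Cartan formula now gives
\[
\Sq^2\bigl(y_{2m\pm1}^2\bigr)=\bigl(\Sq^1y_{2m\pm1}\bigr)^2=a_{2m}^2\ne0 .
\]
So $y_{2m\pm1}^2$ is a nonzero primitive, and must be $a_{4m\pm2}$. Hence $B$
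is polynomial on the $y$'s together with the $a$'s that are not their squares,
and all of these generators are primitive:
\[
\HKR{2}\cong P(a_{8k+2})\otimes P(y_{4k+3}),\qquad
H^*(\KR{5})\cong P(a_{8k+6})\otimes P(y_{4k+1}).
\]
The first is the case $i=2$. The dual of the second is
$\Gamma[x_{8k+6}]\otimes\Gamma[x_{4k+1}]$. By (H4), this is exterior on one
generator in each degree $4k+1$ and one in each positive even degree, with $V$
as listed for $i=5$.

\section{$\HKR{4}$ and $\HKR{3}$}

Take $j=4$, and use \eqref{lift} to choose primitive lifts $y_{4m\pm1}$ of the
generators of $C$. Their squares are primitive and map to zero in $C$, so they
lie in $\Ab_4$. They vanish because their degrees are $2$ mod 4. By (H2),
\[
B\cong\Ab_4\otimes E(y_{4m\pm1})
\]
as Hopf algebras. With the sign $+$ this is the case $i=4$. With the sign $-$
the dual is $P(y_{4m})\otimes E(x_{4m-1})$ on primitive generators, which is
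the case $i=3$. The proof of Theorem \ref{main} is complete.

\begin{thebibliography}{Moo60}

\bibitem[AT65]{AT}
S.~Araki and H.~Toda.
\newblock Multiplicative structures in mod $q$ cohomology theories. I.
\newblock {\em Osaka J. Math.}, 2:71--115, 1965.

\bibitem[Car60]{Cartan}
H.~Cartan.
\newblock D\'emonstration homologique des th\'eor\`emes de p\'eriodicit\'e de
Bott, II. Homologie et cohomologie des groupes classiques et de leurs espaces
homog\`enes.
\newblock {\em S\'eminaire Henri Cartan}, 12(2):1--32, 1959--1960.

\bibitem[CS02]{CS}
D.~S. Cowen Morton and N.~P. Strickland.
\newblock The Hopf rings for $KO$ and $KU$.
\newblock {\em J. Pure Appl. Algebra}, 166(3):247--265, 2002.

\bibitem[EM66]{EM}
S.~Eilenberg and J.~C. Moore.
\newblock Homology and fibrations. I. Coalgebras, cotensor product and its
derived functors.
\newblock {\em Comment. Math. Helv.}, 40:199--236, 1966.

\bibitem[Mat16]{Mathew}
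A.~Mathew.
\newblock The homology of tmf.
\newblock {\em Homology Homotopy Appl.}, 18(2):1--29, 2016.

\bibitem[MM65]{MM}
J.~W. Milnor and J.~C. Moore.
\newblock On the structure of Hopf algebras.
\newblock {\em Ann. of Math.}, 81(2):211--264, 1965.

\bibitem[Moo60]{Moore}
J.~C. Moore.
\newblock Alg\`ebre homologique et homologie des espaces classifiants.
\newblock {\em S\'eminaire Henri Cartan}, 12(1), expos\'e 7, 1959--1960.

\bibitem[Sch70]{Sch}
C.~Schoeller.
\newblock \'Etude de la cat\'egorie des alg\`ebres de Hopf commutatives
connexes sur un corps.
\newblock {\em Manuscripta Math.}, 3:133--155, 1970.

\bibitem[Smi67]{Smith}
L.~Smith.
\newblock Homological algebra and the Eilenberg--Moore spectral sequence.
\newblock {\em Trans. Amer. Math. Soc.}, 129:58--93, 1967.

\bibitem[Wil20]{W}
W.~S. Wilson.
\newblock The Omega spectrum for mod 2 $KO$-theory.
\newblock {\em Ann. K-Theory}, 5(2):357--371, 2020.
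\newblock Theorem numbers refer to arXiv:1908.01437.

\end{thebibliography}

\end{document}
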